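\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}

\title{\bf Magnetic seed field amplification by gravitational waves:
an exact dynamo at finite conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the amplification of weak magnetic fields by gravitational
waves in a medium of arbitrary conductivity, without expanding in the
wave amplitude. On any periodic plane wave, Maxwell's equations and
Ohm's law reduce to a $2\times2$ ordinary differential system, which
gives the exact growth rate of three-dimensional fields. Every
circularly or elliptically polarised wave, however weak, is a dynamo
at every finite nonzero conductivity: the comoving field grows
exponentially in conformal time. No such growth occurs at zero or
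infinite conductivity, or for linear polarisation. We classify all
periodic waveforms and find the fastest growth for circular waves. The
effect persists in exact self-gravitating universes arbitrarily close
to the open Friedmann models, provided the conductivity scales with
the Hubble rate.
\end{abstract}

\section{Introduction}
Gravitational waves can pass energy to an electromagnetic field, and
it has been suggested that they strengthened the magnetic seeds left
by inflation~\cite{TDM,T}. The part played by the electrical
conductivity has been disputed. In~\cite{BZDM} the induced electric
field was found to be curl-free, which would make the conductivity
irrelevant. Tsagas~\cite{TC} objected that the interaction generates
an electric curl. He also identified the growth found at the limit of
ideal magnetohydrodynamics (MHD) as a superadiabatic amplification on
super-Hubble scales, and questioned whether the treatment was
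gauge-invariant and nonlinear (see~\cite{R} for the reply).

Later work confirmed the electric curl~\cite{MDO}, while Fenu and
Durrer found the growth to be at most logarithmic~\cite{FD}. The
possibility of a gravitational dynamo was raised in~\cite{T2}, where
finite conductivity was discussed only qualitatively. The closest
resistive study is that of Marklund and Clarkson~\cite{MC}, whose
wave-induced fields saturate and, as they stress, are not a dynamo.
These calculations all keep the induced field to first order in the
wave amplitude. Exponential growth is known from parametric
resonances, which rely on a plasma mode, a refractive medium, or a
standing or dispersive gravitational wave~\cite{BM,BDGL,MA}.
Resonances in plasmas with anomalous chiral currents have also been
studied~\cite{PSA}.

Here we show that a travelling wave and an ordinary Ohmic current
suffice. We determine the growth rate exactly, for every conductivity
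and every periodic waveform. This strengthens both main points
of~\cite{TC}. The conductivity can decide whether there is an
instability at all, and the superadiabatic amplification can be
unbounded. To our knowledge this is the first demonstration of a
dynamo driven by gravitational waves. Our backgrounds are exact
solutions of Einstein's equations, namely expanding plane waves and
almost-Friedmann universes of negative curvature. The spatially flat
Friedmann-Robertson-Walker (FRW) case is discussed in
\S~\ref{s:disc}.

\section{On the Maxwell-Weyl coupling at finite conductivity}
\label{s:set}
To avoid the perturbative issues debated in~\cite{TC,R}, we start from
the plane-wave metric
\begin{equation}
\dd s^2=a^2(u)\left[-\dd t^2+\dd z^2
+\gamma_{AB}(u)\,\dd x^A\dd x^B\right],\qquad u=t-z\,,
\label{metric}
\end{equation}
with $A,B=1,2$. The matrix $\gamma$ is smooth, symmetric, positive
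definite and nonconstant, with determinant one and period $P$. With
primes for $u$-derivatives, define
\begin{equation}
M=\tfrac12\gamma'\gamma^{-1},\qquad Q'=MQ\,,\qquad
Q(0)=\gamma(0)^{1/2},\qquad S=Q^{-1}MQ\,.
\end{equation}
Then $QQ^T=\gamma$, since both sides solve the same linear equation,
so $Q$ and $Q^{-1}$ are bounded. The wave shear
$S=\frac12Q^{-1}\gamma'Q^{-T}$ is symmetric and trace-free, with
periodic eigenvalues $\pm s(u)$.

The only vacuum equation for a plane wave is the null Raychaudhuri
equation~\cite{ES}, which here reads
\begin{equation}
(1/a)''=s^2/a\,. \label{vac}
\end{equation}
Because $s^2$ is periodic, nonnegative and not identically zero, this
has a positive Floquet solution with $a$ growing exponentially. The
spacetime is then an expanding vacuum solution.

The conductor is a neutral test fluid with 4-velocity
$a^{-1}\partial_t$. Radiation with density $\rho\propto a^{-4}$ solves
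the Euler equations exactly with this velocity. Indeed, $\partial_t$
is geodesic and expansion-free for the metric in square brackets, and
the conservation of a trace-free stress tensor is conformally
invariant. The current is $\varsigma_{\rm ph}$ times the electric
field in the fluid frame. We take
\begin{equation}
\varsigma\equiv a\,\varsigma_{\rm ph}={\rm constant}\,,\qquad
\nu\equiv\varsigma/2\,.
\end{equation}
This is the scaling of a relativistic plasma, whose conductivity is
proportional to its temperature~\cite{BH}. As usual in kinematic
dynamo theory, we neglect the stresses of the Maxwell field, which are
quadratic in that field.

Set ${\cal E}_i=F_{it}$, ${\cal B}^i=\frac12\epsilon^{ijk}F_{jk}$ and
$\hat\gamma={\rm diag}(\gamma,1)$, where $\epsilon^{ijk}$ is the
permutation symbol. In terms of the Euclidean curl and divergence,
Maxwell's equations are
\begin{equation}
\partial_t{\cal B}=-\nabla\times{\cal E}\,,\quad
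(\partial_t+\varsigma)(\hat\gamma^{-1}{\cal E})
=\nabla\times(\hat\gamma{\cal B})\,,\quad
\nabla\cdot{\cal B}=\nabla\cdot(\hat\gamma^{-1}{\cal E})=0\,.
\label{max}
\end{equation}
The surface integral of ${\cal B}$ is the magnetic flux through a loop
carried by the fluid. It makes no reference to a fictitious background
and is therefore gauge-invariant. Only the electric curl can change
it.

Write the transverse parts as ${\cal E}_\perp=QE$ and
${\cal B}_\perp=Q^{-T}B$, and the longitudinal ones as $E_z$ and
$B_z$. Then $\Psi=(E,E_z,B,B_z)$ is $a^2$ times the field measured in
an orthonormal frame of the fluid. Let
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$D=Q^{-1}\nabla_\perp$. Since $Q^TJQ=J$, Eqs.~(\ref{max}) become
\begin{align*}
(\partial_t-S)B&=-J\left[(\partial_z-S)E-DE_z\right], &
\partial_tB_z&=-JD\cdot E\,,\\
(\partial_t-S+\varsigma)E&=J\left[(\partial_z-S)B-DB_z\right], &
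(\partial_t+\varsigma)E_z&=JD\cdot B\,,
\end{align*}
with constraints $\partial_zE_z=-D\cdot E$ and
$\partial_zB_z=-D\cdot B$.

We now use $(t,u,x^A)$ as coordinates, so that an overdot means
$\partial_t+\partial_z$ and a prime means $-\partial_z$. For
\[
p=E+JB\,,\qquad q=E-JB\,,
\]
the relation $JS=-SJ$ and the constraints give
\begin{subequations}\label{sys}
\begin{align}
\dot p+2p'+\nu(p+q)&=-DE_z-JDB_z\,,\label{sa}\\
\dot q+\nu(p+q)&=2Sp+DE_z-JDB_z\,,\label{sb}\\
\dot E_z+2\nu E_z&=-D\cdot p\,,\qquad \dot B_z=-JD\cdot p\,.\label{sc}
\end{align}
\end{subequations}
Add $\nu$ times (\ref{sa}) to the dot-derivative of the same equation,
and eliminate $q$ with (\ref{sb}). The longitudinal fields then appear
only in the combinations (\ref{sc}). As
$D(D\cdot p)+JD(JD\cdot p)=D^2p$, we obtain, in the original
coordinates,
\begin{equation}
\left(\partial_t^2-\partial_z^2-D^2+\varsigma\,\partial_t
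+\varsigma S\right)p=0\,. \label{master}
\end{equation}
At $\varsigma=0$ this is the familiar decoupling of a null Maxwell
component~\cite{Te}. The decoupling survives Ohm's law, and the shear
enters multiplied by the conductivity. The reason can be read from
(\ref{sys}). The shear converts the field $p$, which runs against the
wave, into the field $q$, which runs with it. The Ohmic current
converts $q$ back into $p$ and closes the loop.

\section{On the growth rate and the role of conductivity}
\label{s:rate}
Let $\|\cdot\|$ be the $L^2$ norm with measure $\dd u\,\dd^2x$. Under
the adiabatic $a^{-2}$ law $\|\Psi\|$ would be constant, whereas here
Poynting's theorem gives
\begin{equation}
\frac12\frac{\dd}{\dd t}\|\Psi\|^2=\Rea\!\int\bar q\cdot Sp
-\varsigma\left(\|E\|^2+\|E_z\|^2\right). \label{energy}
\end{equation}
We define the growth rate $\Gamma$ as the infimum of those $\delta>0$
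for which all finite-energy solutions obey
$\|\Psi(t)\|\le C_\delta\,e^{\delta t}\|\Psi(0)\|$. The wave is a
dynamo when $\Gamma>0$.

For complex $w$ consider the equivalent systems
\begin{equation}
Y'=-wSY\qquad\Longleftrightarrow\qquad X'=(1-w)MX\,,\quad X=QY\,.
\label{floq}
\end{equation}
The second is periodic and trace-free. The trace $\Delta(w)$ of its
monodromy matrix is an entire function, real for real $w$. Put
\begin{equation}
\Delta(w)=2\cosh(\mu P)\,,\qquad L(w)=|\Rea\mu|\,.
\end{equation}
The Lyapunov exponent $L$ is continuous, and (\ref{floq}) gives both
$L\le C|w|$ and $L\le C|1-w|$. Throughout, $C$ and $c$ denote positive
constants.

\begin{quote}
{\bf (A)} {\it For $\varsigma\ge0$, let ${\cal U}$ be the set of
complex $\lambda$ with $\Rea\lambda>0$ and
\begin{equation}
\Rea\frac{\lambda(\lambda+\varsigma)}{2\lambda+\varsigma}\le
L\!\left(\frac{\varsigma}{2\lambda+\varsigma}\right). \label{U}
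\end{equation}
If ${\cal U}$ is empty, $\Gamma=0$. Otherwise
$\Gamma=\max_{\cal U}\Rea\lambda$. In that case every smooth,
compactly supported, purely magnetic seed, outside a subspace of
codimension one or two, satisfies
\begin{equation}
\max_{t\le t_1\le t+1}\|B(t_1)\|\ge c\,(1+t)^{-5/2}e^{\Gamma t}\,,
\qquad t\ge0\,. \label{lower}
\end{equation}}
\end{quote}

To prove this, set $\Lambda=\lambda+\nu$, $w=\nu/\Lambda$ and
$r=\frac12(\Lambda-\nu^2/\Lambda)$, so that (\ref{U}) reads
$\Rea r\le L(w)$. For $\Rea\lambda>0$ we have $|w|<1$ and
\begin{equation}
\Rea r=\tfrac12(1-|w|^2)\Rea\Lambda\ge\tfrac12\Rea\lambda\,.
\label{rer}
\end{equation}
If $\nu=0$, then $L(w)=0$ and ${\cal U}$ is empty. If $\nu>0$, the
equality in (\ref{rer}) and $L\le C|w|$ keep $w$ away from zero on
${\cal U}$. Hence ${\cal U}$ is bounded and, when it is not empty, the
maximum in (A) is attained. Call that maximum $\Gamma_0$, and set
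$\Gamma_0=0$ for empty ${\cal U}$.

\medskip\noindent{\it The upper bound.} In the coordinates
$(t,u,x^A)$, Maxwell's equations form a symmetric hyperbolic system
$\dot\Psi={\cal G}\Psi$. Its coefficients are independent of $t$ and
bounded together with their derivatives. It generates a strongly
continuous semigroup on the Hilbert space of square-integrable fields
obeying the constraints. We use the Gearhart-Pr\"uss theorem: such a
semigroup is $O(e^{\delta t})$ if the resolvent of its generator
exists and is uniformly bounded for $\Rea\lambda\ge\delta$
(see Theorem~V.1.11 in~\cite{EN}).

Fix $\delta>\Gamma_0$. On the half-plane $\Rea\lambda\ge\delta$ the
continuous function $\Rea r-L(w)$ is positive, and by (\ref{rer}) it
is at least $\delta/2-o(1)$ at infinity. It is therefore bounded below
by some $2c$. The monodromy matrices with $|w|\le1$ are bounded, so
unitary triangularisation bounds their $n$th powers by
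$C(1+n)e^{nPL}$. Thus the propagator of $Y$ from $u_1$ to $u_2\ge u_1$
has norm at most $Ce^{(L+c)(u_2-u_1)}$, uniformly in $w$.

Suppose that $(\lambda-{\cal G})\Psi=f$. A Fourier transform in $x^A$
replaces $D$ by $i\kappa$, where $\kappa=Q^{-1}k$ has length
comparable to $|k|$. The elimination that led to (\ref{master}) now
gives
\begin{equation}
p'+\left(r+\frac{|\kappa|^2}{2\Lambda}+wS\right)p=
\frac{\Lambda f_p-\nu f_q-i\kappa f_{E_z}-iJ\kappa f_{B_z}}{2\Lambda}\,.
\label{res}
\end{equation}
The right-hand side is at most $C(1+|k|/|\Lambda|)|f|$. Since
$\Rea(1/\Lambda)\ge\delta/|\Lambda|^2$, the propagator of the
left-hand side is at most
\[
C\exp\left[-c\left(1+|k|^2/|\Lambda|^2\right)(u_2-u_1)\right],
\]
after decreasing $c$. For almost every $k$ the function $p$ is
square-integrable in $u$, so it equals the Duhamel integral from
$u=-\infty$. Young's inequality and Plancherel's theorem give
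$\|p\|\le C\|f\|$, uniformly in $\lambda$. The remaining components
follow from (\ref{energy}), which implies
\[
\delta\|\Psi\|^2\le C\|\Psi\|\,\|p\|+\|\Psi\|\,\|f\|\,.
\]
Hence $\|\Psi\|\le C\|f\|$ on the whole half-plane. The resolvent
exists for large real $\lambda$, and its norm would diverge on
approaching the spectrum. It therefore exists and is bounded
throughout the half-plane, which proves $\Gamma\le\Gamma_0$.

\medskip\noindent{\it The lower bound.} Take $\lambda\in{\cal U}$ with
$\Rea\lambda=\Gamma_0$. Equality holds in (\ref{U}), since otherwise
$\lambda$ could be moved to the right. So $L=\Rea r>0$, and
(\ref{floq}) has Floquet solutions $Y_\pm$ whose lengths lie between
positive multiples of $e^{\pm Lu}$. Substitution in (\ref{sys}) shows
that
\begin{equation}
p=e^{\lambda t-ru}\,Y_+(u)\,,\qquad q=\frac{(2S-\nu)p}{\Lambda}\,,
\qquad E_z=B_z=0 \label{mode}
\end{equation}
is an exact growing mode, bounded in space.

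To treat localised seeds, put $g=e^{ru}JY_-$. This is bounded and
obeys $g'=(r+wS)g$. For a compactly supported solution define
\[
I(t)=\int g\cdot(\Lambda p-\nu q)\,\dd u\,\dd^2x\,,
\]
with no complex conjugation. The transverse derivatives in (\ref{sys})
integrate to zero, and an integration by parts in $u$ leaves
\[
\dot I=\int\left[(2\Lambda g'-2\nu Sg)\cdot p
-\lambda\nu\,g\cdot(p+q)\right]=\lambda I\,.
\]
Here we used $2\Lambda g'-2\nu Sg=\lambda(\lambda+2\nu)g$.

A compactly supported solenoidal seed has a compactly supported
potential $A$. In the temporal gauge $A$ remains supported in a ball
of radius $C(1+t)$, and
\[
p=-Q^{-1}(\dot A_\perp-\nabla_\perp A_z)\,,\qquad
JB=-Q^{-1}(\partial_zA_\perp-\nabla_\perp A_z)\,.
\]
With $G=Q^{-T}g$ and $\Lambda p-\nu q=\lambda p+\varsigma JB$, we find
\begin{equation}
I(0)e^{\lambda t}=-\lambda\frac{\dd}{\dd t}\int G\cdot A_\perp
+\varsigma\int g\cdot JB\,. \label{I}
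\end{equation}
Now $\partial_z\int A_\perp\dd^2x=-QJ\int B\,\dd^2x$, so that
\[
\left|\int G\cdot A_\perp\right|\le C(1+t)\|B\|_{L^1}
\le C(1+t)^{5/2}\|B\|\,.
\]
Integrating (\ref{I}) from $t$ to $t+1$ gives (\ref{lower}), with
$\Gamma_0$ in the exponent, whenever $I(0)\ne0$.

For a purely magnetic seed,
$I(0)=-(\lambda+\varsigma)\int G\cdot\partial_zA_\perp$. This vanishes
for all seeds only if $G$ is constant, that is if $g'=Sg$. Together
with $g'=(r+wS)g$, this would give
$g'=\frac12(\lambda+\varsigma)g$, contradicting the boundedness of
$g$. Therefore $I(0)=0$ defines a subspace of real codimension one or
two, and (A) is proved.

\medskip
The two limits usually studied are both stable. At $\varsigma=0$ we
have just seen that $\Gamma=0$. At the ideal MHD limit ${\cal E}=0$,
so ${\cal B}$ is constant and $a^2$ times the physical field stays
bounded. A dynamo needs both a current and an electric curl.

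\section{On the polarisation and the critical conductivity}
\label{s:pol}
The matrices $\gamma$ form a hyperbolic plane $\mathbb H$. Let
${\cal R}(\vartheta)=\exp(\vartheta J)$, and let $\sigma_1$ and
$\sigma_3$ be the real Pauli matrices. We write
\begin{equation}
\gamma={\cal R}(\varphi/2)\,{\rm diag}(e^h,e^{-h})\,
{\cal R}(-\varphi/2)=m_0+m_1\sigma_3+m_2\sigma_1\,, \label{polar}
\end{equation}
where $m_0=\cosh h$ and $m_1+im_2=e^{i\varphi}\sinh h$. The metric of
$\mathbb H$ is $\dd h^2+\sinh^2\!h\,\dd\varphi^2$. Over one period the
wave traces a closed curve in $\mathbb H$, its polarisation loop.

With $\varepsilon=1-w$, iteration of (\ref{floq}) gives
\begin{equation}
\Delta=2+c_2\varepsilon^2+c_3\varepsilon^3+\cdots\,,\qquad
c_2=\tfrac12{\rm tr}\left(\int_0^P\!M\,\dd u\right)^2
=-\det\int_0^P\!M\,\dd u\,. \label{c2}
\end{equation}

\begin{quote}
{\bf (B)} {\it Each wave has a critical conductivity
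$\varsigma_c\in[0,\infty]$, with $\Gamma>0$ for
$0<\varsigma<\varsigma_c$ and $\Gamma=0$ for $\varsigma>\varsigma_c$.

(i) $\varsigma_c=0$ if and only if $\Delta\equiv2$. This includes all
linearly polarised waves.

(ii) $\varsigma_c=\infty$ if and only if $c_2<0$, or $c_2=0$ and
$c_3\neq0$.

(iii) If the polarisation loop is a simple closed curve, then $c_2<0$.

(iv) If $c_2<0$ and $\chi=2\sqrt{-c_2}/P$, then
\begin{equation}
\Gamma=\frac{\chi^2}{4\varsigma}+O(\varsigma^{-2})\qquad
\mbox{as }\varsigma\to\infty\,. \label{high}
\end{equation}}
\end{quote}

For $\varsigma>0$, the map $\lambda\mapsto w$ takes the right
half-plane onto the disc $\mathbb D=\{|w-\frac12|<\frac12\}$, and
$r=\frac14\varsigma(1/w-w)$. The first assertion then follows from
(A), with
\begin{equation}
\varsigma_c=\sup_{\mathbb D}\Phi\,,\qquad
\Phi(w)=\frac{4L(w)}{\Rea(1/w-w)}\,. \label{Phi}
\end{equation}

If $\Delta\equiv2$, then $L\equiv0$. Otherwise $\Delta$ is not
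constant, and by the open mapping theorem it takes a nonreal value in
$\mathbb D$. There $L>0$. A linearly polarised wave has
$\gamma=\exp[h(u)\sigma_3]$ with $h$ periodic. The fundamental
solution $\exp(\varepsilon h\sigma_3/2)$ for $X$ is then periodic, so
$\Delta\equiv2$. This proves (i).

In $\mathbb D$ we have $\Rea(1/w)>1$ and
$|\varepsilon|^2<\Rea\varepsilon$, whence
\begin{equation}
\Rea(1/w-w)>\Rea\varepsilon>|\varepsilon|^2\,. \label{disc}
\end{equation}
So $\Phi$ can diverge only as $\varepsilon\to0$. There
$1/w-w=2\varepsilon+O(\varepsilon^2)$, which makes $\Phi$ comparable
to $L/\Rea\varepsilon$, while
\[
(\mu P)^2=c_2\varepsilon^2+c_3\varepsilon^3+O(\varepsilon^4)\,.
\]
The curve $\varepsilon=i\eta+2\eta^2$ lies in the disc for small
$\eta>0$. Along it $L$ is comparable to $\eta$ if $c_2<0$, and to
$\eta^{3/2}$ if $c_2=0\ne c_3$. In both cases $\Phi$ diverges. In the
remaining cases $\mu P=\pm\sqrt{c_2}\,\varepsilon+O(\varepsilon^2)$
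with $c_2\ge0$. Then (\ref{disc}) gives $L\le C\Rea\varepsilon$, and
$\Phi$ is bounded. This proves (ii).

The area form of $\mathbb H$ is
$\dd{\cal A}=\dd m_1\wedge\dd m_2/m_0$. From (\ref{polar}),
\begin{equation}
\dd\gamma\,\gamma^{-1}=(m_0\dd m_1-m_1\dd m_0)\sigma_3
+(m_0\dd m_2-m_2\dd m_0)\sigma_1+(m_2\dd m_1-m_1\dd m_2)J\,,
\label{form}
\end{equation}
whose exterior derivative is $-2\gamma J\,\dd{\cal A}$. For a simple
loop, Stokes' theorem and (\ref{c2}) yield
\begin{equation}
c_2=-\det\iint\gamma\,\dd{\cal A}\,, \label{area}
\end{equation}
with the integral taken over the enclosed region. An integral of
positive definite matrices is positive definite, which proves (iii).

Finally, on ${\cal U}$ the bounds (\ref{disc}) and
$L\le C|\varepsilon|$ give $|\varepsilon|\le C/\varsigma$. Hence
$\lambda=\nu\varepsilon/(1-\varepsilon)$ stays bounded as
$\varsigma\to\infty$. For bounded $\lambda=\lambda_1+i\lambda_2$,
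\[
r=\lambda-\frac{\lambda^2}{\varsigma}+O(\varsigma^{-2})\,,\qquad
L=\frac\chi2\,|\Ima\varepsilon|+O(|\varepsilon|^2)
=\frac{\chi|\lambda_2|}{\varsigma}+O(\varsigma^{-2})\,.
\]
Condition (\ref{U}) first forces $\lambda_1=O(1/\varsigma)$ and then
reads
\[
\lambda_1\le\frac{\chi|\lambda_2|-\lambda_2^2}{\varsigma}
+O(\varsigma^{-2})\,.
\]
The leading term is largest at $|\lambda_2|=\chi/2$, which gives (iv).

\medskip
In particular, the elliptically polarised wave
\[
\gamma=\exp\left(h_+\cos\omega u\;\sigma_3
+h_\times\sin\omega u\;\sigma_1\right),\qquad h_+h_\times\ne0\,,
\]
has a simple loop. It is a dynamo at every amplitude and every
$0<\varsigma<\infty$. For weak waves (\ref{area}) gives
$\chi\simeq\omega|h_+h_\times|$.

Expression (\ref{high}) has the form of the growth rate of the
mean-field $\alpha^2$-dynamo~\cite{Mo}, with diffusivity $1/\varsigma$
and $\alpha=\chi/\varsigma$. As in Roberts' periodic flows~\cite{Ro},
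the absence of a threshold comes from fields of long wavelength. Here,
however, no helical flow is involved, and $\alpha$ is set by the area
of the polarisation loop. It is quadratic in the wave amplitude and
proportional to the resistivity, so neither first-order nor ideal-MHD
treatments contain it.

\section{On circular waves and the efficiency of the amplification}
\label{s:circ}
A circularly polarised wave has constant $h>0$ and $\varphi=\omega u$
in (\ref{polar}), with $\omega>0$.\footnote{The wave acts on light like
a medium with a travelling helical anisotropy. Amplification in
non-conducting media of that kind was found in~\cite{GHP}. A vacuum
gravitational wave moves exactly at the speed of light, and by (A) it
gives no exponential growth without conduction.} Then
$s=\frac12\omega\sinh h$ and $\chi=\omega\sinh^2\!h$. By (\ref{form}),
the substitution $X={\cal R}(\omega u/2)Z$ turns (\ref{floq}) into
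\[
Z'=\tfrac12\omega\left[\varepsilon\sinh h\cosh h\;\sigma_1
-(1+\varepsilon\sinh^2\!h)J\right]Z\,.
\]
The coefficients are constant, and the eigenvalues give
\begin{equation}
L(w)=\left|\Rea\sqrt{s^2w^2-s^2-\omega^2/4}\,\right|. \label{Lc}
\end{equation}

\begin{quote}
{\bf (C)} {\it The largest growth rate of a circular wave, over all
conductivities, is
\begin{equation}
\Gamma_*=\frac{\omega\sinh^2\!h}{2}\,\max_{0<v<1}
\frac{v(1-v)}{(2-v)\sqrt{1+v\sinh^2\!h}}\,. \label{opt}
\end{equation}
To leading order as $h\to0$, it equals
$\frac12(3-2\sqrt2)\,\omega h^2$ and is attained at
$\varsigma=2(\sqrt2-1)\,\omega h^2$.}
\end{quote}

A point $w=w_1+iw_2$ of $\mathbb D$ corresponds to
$\Rea\lambda=\frac12\varsigma[\Rea(1/w)-1]$, and this $\lambda$ lies
in ${\cal U}$ when $\varsigma\le\Phi(w)$. Setting $L=s\tau w_1$, we
obtain
\begin{equation}
\Gamma_*=\sup_{\mathbb D}\,2s\tau\left(1-\frac1\Pi\right),\qquad
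\Pi=\frac{1-|w|^2}{1-w_1}\,. \label{sup}
\end{equation}
Real $w$ have $L=0$ and can be ignored. For the others, the square
root in (\ref{Lc}) is $\pm s(\tau w_1+iw_2/\tau)$, by the imaginary
part of its square. With $d=1/\sinh h$, the real part gives
\begin{equation}
(1-\tau^2)\left(w_1^2+w_2^2/\tau^2\right)=1+d^2\,, \label{ell}
\end{equation}
so that $0<\tau<1$. Eliminating $w_2$ and writing
$\zeta=(1-\tau^2)(1-w_1)>0$, we find
\[
\Pi=2(1-\tau^2)-\zeta-\frac{\tau^2(d^2+\tau^2)}{\zeta}\le2-v\,,\qquad
v\equiv2\tau^2+2\tau\sqrt{d^2+\tau^2}\,,
\]
by the inequality of arithmetic and geometric means. Since $\Pi>1$ in
$\mathbb D$, only $0<v<1$ occurs. For each such $v$, equality holds at
$w_1=(1-v/2)/(1-\tau^2)$. This lies in $(0,1)$, so (\ref{ell}) gives a
real $w_2$, and the point belongs to $\mathbb D$ because $\Pi>1$.
Inserting $\tau=v/(2\sqrt{v+d^2})$ in (\ref{sup}) proves (\ref{opt}).

As $h\to0$, the maximum moves to $v=2-\sqrt2$, where
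$v(1-v)/(2-v)=3-2\sqrt2$. There $\tau\simeq vh/2$ and
$|w|^2\to2-\sqrt2$. The conductivity $\Phi=4s\tau|w|^2/(1-|w|^2)$ then
takes the value stated in (C).

\medskip
For a circular wave, Eq.~(\ref{vac}) gives $a=e^{su}$. The Hubble rate
of the fluid is $H=s/a$, so $\rho/H^2\propto a^{-2}$ and the
test-fluid approximation improves with time. Along each fluid line the
physical amplitude of the mode (\ref{mode}) scales as
\begin{equation}
B_{\rm ph}\propto a^{-2+\Gamma/s}\,.
\end{equation}
The field still decays, but its gain over the adiabatic law is
unbounded. By (\ref{opt}), the best exponent $\Gamma_*/s$ rises from
$(3-2\sqrt2)h$ for weak waves to about $0.24$ for strong ones.

\section{On self-gravity and almost-Friedmann universes}
\label{s:bianchi}
We now let the conductor source the geometry. Consider the Bianchi
VII$_h$ metrics
\begin{equation}
\dd s^2=N^2(t)(-\dd t^2+\dd z^2)+b^2\gamma_{AB}\dd x^A\dd x^B,\qquad
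b=\ell(t)e^{-z}, \label{bianchi}
\end{equation}
where $\gamma={\cal R}(\omega u/2)\,m(t)\,{\cal R}(-\omega u/2)$, with
$m(t)\in\mathbb H$ and fixed $\omega>0$. They contain a comoving
perfect fluid of density $\rho$ and pressure $\beta\rho$, where
$0\le\beta\le1$. The open FRW models are those in which $m$ is the
identity. The late-time approach of such universes to the Lukash plane
waves is well known~\cite{L,HW}. We recover it below because we need
it in metric variables.

\begin{quote}
{\bf (D)} {\it Take any expanding open FRW model at any initial time.
Apart from a set of codimension two, all sufficiently close data of
the form (\ref{bianchi}) give Einstein-Euler solutions that stay close
to it, in the scale-free variables of (\ref{ode}), and tend to a
circular wave of amplitude $h>0$. Suppose that
$\varsigma_{\rm ph}(t)/H(t)$ has a finite positive limit. Let
$\Gamma>0$ be the growth rate of that wave at
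$\varsigma=\lim N\varsigma_{\rm ph}$. Then, for each
$0<\Gamma_1<\Gamma$, there are plane-symmetric test fields, with
${\cal B}$ bounded in $z$, such that
\[
\max_{t\le t_1\le t+1}\ \sup_z|{\cal B}(t_1,z)|\ge e^{\Gamma_1t}
\]
for all large $t$.}
\end{quote}

With $8\pi G=1$, $\partial_\pm=\partial_t\pm\partial_z$, $n=\dot N/N$
and $\varrho=N^2\rho$, the field equations for a metric of this block
form are~\cite{ES}
\begin{gather*}
\partial_t(b^2\gamma^{-1}\partial_t\gamma)
=\partial_z(b^2\gamma^{-1}\partial_z\gamma)\,,\qquad
\partial_+\partial_-(b^2)=(1-\beta)\varrho\,b^2,\\
\partial_\pm^2b-2n\,\partial_\pm b+\tfrac14|\partial_\pm\gamma|^2b
=-\tfrac12(1+\beta)\varrho\,b\,.
\end{gather*}
Norms, inner products and covariant derivatives refer to $\mathbb H$,
and the first equation says that $\gamma$ is a wave map. The remaining
Einstein equation follows from energy conservation and the Bianchi
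identities.

Let $y=\dot\ell/\ell$ and $V=\dot m$, and let $\xi=\partial_\varphi$
be the rotational Killing field of $\mathbb H$. Up to a rotation,
$\partial_t\gamma=V+\omega\xi$ and $\partial_z\gamma=-\omega\xi$. The
equations become
\begin{equation}
\begin{gathered}
\nabla_tV+2\omega\nabla_V\xi+2yV+2\omega(y-1)\xi=0\,,\qquad
\dot y=2(1-y^2)+\tfrac12(1-\beta)\varrho\,,\\
n=y+\tfrac14\omega\langle V+\omega\xi,\xi\rangle\,,\qquad
\varrho=(y-1)(y+3+2n)-\tfrac14|V|^2.
\end{gathered}\label{ode}
\end{equation}
This is a smooth autonomous system for $(m,V,y)$. Differentiating the
last relation gives $\dot\varrho=[(1-\beta)n-2(1+\beta)y]\varrho$,
which is energy conservation and keeps $\rho$ positive.

Every point with $V=0$ and $y=1$ is an equilibrium, at which $\gamma$
is a circular wave and $n=1+s^2$. The map $V\mapsto\nabla_V\xi$ is
$\cosh h$ times a right-angle rotation. The eigenvalues transverse to
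this surface of equilibria are therefore
\[
-2\pm2i\omega\cosh h\,,\qquad -(1+3\beta)+(1-\beta)s^2,
\]
and have negative real parts for $s<1$. Near such a normally
attracting manifold of equilibria, every orbit converges exponentially
to an equilibrium, and the limit is a $C^1$ function of the initial
point~\cite{Fe}. This function is the identity on the equilibria, so
it is a submersion near them.

An open FRW model has $y>1$ and $\dot y=-\frac12(1+3\beta)(y^2-1)$, so
it tends to the equilibrium with $h=0$. Composing with the flow over a
finite time, we see that the limit map is a submersion near any point
of the FRW orbit. The nearby data with limit $h=0$ thus have
codimension two. This proves the first part of (D).

The Hubble rate is $H=(n+2y)/3N$. Hence $NH\to1+s^2/3$, and
$N\varsigma_{\rm ph}$ has a finite positive limit $\varsigma$. For a
transverse potential $A(t,z)$, the factor $b$ drops out of Maxwell's
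equations, which reduce to
\begin{equation}
\partial_t(\gamma^{-1}\partial_tA)-\partial_z(\gamma^{-1}\partial_zA)
+N\varsigma_{\rm ph}\,\gamma^{-1}\partial_tA=0\,. \label{Aeq}
\end{equation}
The same equation holds on (\ref{metric}), with $\varsigma$ in place
of $N\varsigma_{\rm ph}$. Put
\[
A={\cal R}(\omega u/2)\,A_K(t)\,e^{iKz},\qquad K\ \mbox{real}\,.
\]
Then (\ref{Aeq}) is a linear system for $(A_K,\dot A_K)$. Its
coefficients converge to constants, namely those of the limiting
circular wave.

By \S~\ref{s:circ}, the electric field ${\cal E}_\perp$ of the mode
(\ref{mode}) on that wave equals
${\cal R}(\omega u/2)\,e^{\lambda t-iKu}$ times a constant vector, for
some real $K$. The potential
$-\int_{-\infty}^t{\cal E}_\perp\dd t$, taken at fixed $z$, has the
same form. So for this $K$ the limiting system has an eigenvalue of
real part $\Gamma$. By continuity it has one of real part greater than
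$\Gamma_1$ on an open interval of $K$, where we choose
$K\ne0,\pm\omega/2$.

The Perron-Lettenmeyer theorem states that, when the matrix of a
linear system converges, the real part of each limiting eigenvalue
equals $\lim t^{-1}\ln|x(t)|$ for some solution $x$ (see Chapter~X
in~\cite{Ha}). We apply it to $x=(A_K,\dot A_K)$. The coefficients are
bounded, so interpolation gives $\max|\dot A_K|\le C\max|A_K|$ on unit
time intervals. Finally,
\[
{\cal B}_\perp=J\partial_zA=J\,{\cal R}(\omega u/2)
\left(iK-\tfrac12\omega J\right)A_K\,e^{iKz},
\]
and the matrix in parentheses is invertible. Since $K\neq0$, the
supremum over $z$ of $|\Rea{\cal B}_\perp|$ is at least $c|A_K|$. This
completes the proof of (D).

\medskip
The mean scale factor $(N\ell^2)^{1/3}$ grows as $e^{(1+s^2/3)t}$. The
gain over a frozen-in field is therefore a positive power of the scale
factor.\footnote{The residual anisotropy also makes a frozen-in
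transverse field decay faster than the inverse square of the mean
scale factor, by $e^{-s^2t/3}$. The dynamo overcomes this as well when
$\Gamma>s^2/3$.} Superadiabatic growth in open FRW models has been
proposed before, using magnetic modes of imaginary
wavenumber~\cite{BT}, and the excitation of those modes has been
disputed~\cite{ADD}. The modes in (D) have real wavenumbers, and their
growth is due to the wave.

\section{Discussion}
\label{s:disc}
Whether the gravito-magnetic interaction depends on the conductivity
was the central point at issue in~\cite{BZDM,TC,R}. For periodic plane
waves we have determined the growth rate exactly, at all amplitudes
and for general finite-energy fields. An elliptically polarised wave
produces no exponential growth in an insulator or in a perfect
conductor, yet it is a dynamo at every conductivity in between. The
behaviour at finite conductivity therefore cannot be inferred from the
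two limits. The amplification discussed in~\cite{TC} stretches a fixed
flux and saturates around horizon crossing. Here the electric curl
creates new flux, and the growth continues for as long as the wave
persists and the field remains weak.

These results have definite limits. They are kinematic and do not
describe saturation. In (D), the scaling of the conductivity is an
assumption, and the growing fields are plane-symmetric rather than
localised. Ohm's law requires frequencies below the collision rate,
which places a hot plasma in the slow regime (\ref{high}).

Nor do we claim a source of galactic seeds. In a spatially flat
radiation universe, a free wave that enters the horizon with amplitude
$h_0$ decays as $h\sim h_0/\omega t$. Applying (C) instant by instant
suggests a total of only $\int\Gamma_*\dd t\sim h_0^2$ e-folds of
dynamo growth. This is an estimate and not a theorem, but it is
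consistent with the small effects found in~\cite{FD}. It indicates
that a significant gravitational dynamo needs chiral waves that are
strong or long-lived, as in the exact spacetimes studied here.

\end{document}
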